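# A sequential biased coin design with a nearly optimal trade-off between covariate balance and accidental bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efron (1971) measured the cost of forcing balance in a sequential trial by the accidental bias, the largest eigenvalue of the covariance matrix of the assignments. When all covariates are known in advance, the Gram–Schmidt Walk design keeps this eigenvalue at most $1+\delta$ and the variance of the covariate imbalance at most $1/\delta+1$. It does so through a ridge regression bound whose constants cannot be improved. We construct a sequential design that satisfies the same bound, and its sub-Gaussian form, with $1/\delta+1$ replaced by $1/\delta+C$ for a universal constant $C$. The result holds for every sample size, every dimension and every fixed sequence of covariates in the unit ball, and each assignment takes time linear in the dimension. Earlier sequential bounds of this kind lost a factor of at least 9 in the accidental bias. We extend the design to any number of treatments with arbitrary allocation probabilities, bound its selection bias, and prove a central limit theorem for its randomization tests.

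## 1. Introduction

The biased coin design of Efron (1971) addresses a conflict present in every sequential clinical trial. Steering the assignments toward balance improves the comparison of treatments, but it also correlates them, and an unobserved covariate may line up with the correlations. Efron called the resulting risk *accidental bias*. In this paper we determine, up to an additive constant, how much balance a sequential design can guarantee for a given accidental bias.

Let $\mathbf T_n=(T_1,\ldots,T_n)'$, where $T_i=1$ or $-1$ according as patient $i$ receives treatment $A$ or $B$. Assume $ET_i=0$ and write $\Sigma_n=\operatorname{Var}(\mathbf T_n)$. Patient $i$ has a covariate vector $x_i\in\mathbb R^d$ with $\|x_i\|\le1$, and $X$ is the matrix with rows $x_i'$. The imbalance is
$$D_n=X'\mathbf T_n=\sum_{i\le n}T_ix_i .$$
A design is *sequential* if it chooses $T_i$ without knowing $n$ or $x_{i+1},x_{i+2},\ldots$. Its accidental bias is $\lambda_{\max}(\Sigma_n)$, which is at least 1 and equals 1 under complete randomization.

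Efron considered the case $x_i\equiv1$. His design $BCD(p)$ gives the under-represented treatment probability $p$. Efron and Steele (1980) analyzed its accidental bias in the steady state. Markaryan and Rosenberger (2010) found $\Sigma_n$ exactly and proved that $2p$ is an eigenvalue for every $n\ge2$. They also framed the choice of $p$ as a compromise among imbalance, accidental bias and selection bias.

With covariates, the compromise is expressed by a single inequality. For $\lambda,B>0$ and $a\in\mathbb R^n$, let
$$L(a)=\min_{\theta\in\mathbb R^d}\big\{\lambda\|a-X\theta\|^2+B\|\theta\|^2\big\}=a'\big(\lambda^{-1}I+B^{-1}XX'\big)^{-1}a .$$
We say that a design has the *$(\lambda,B)$ guarantee* if, for all $n$, $X$ and $a$,
$$\operatorname{Var}(a'\mathbf T_n)\le L(a).\tag{1.1}$$
This implies $\lambda_{\max}(\Sigma_n)\le\lambda$ and $\operatorname{Var}(D_n)\preceq BI$. It also bounds the variance of the estimated treatment effect by the loss of a ridge regression of the outcomes on the covariates. Harshaw, Sävje, Spielman and Zhang (2024), building on Bansal, Dadush, Garg and Lovett (2019), proved that the Gram–Schmidt Walk design has the $(1+\delta,\,1/\delta+1)$ guarantee for every $\delta>0$. That design needs all the covariates before it makes the first assignment.

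Sequential designs with guarantees of this form come from online discrepancy theory. Arbour, Dimmery, Mai and Rao (2022) adapted the self-balancing walk of Alweiss, Liu and Sawhney (2021) and lost a factor of order $\log n$. Liu, Sah and Sawhney (2022) introduced walks that preserve a Gaussian law, and showed that such a walk cannot use the steps $\pm1$ alone. Kulkarni, Reis and Rothvoss (2024) obtained a constant factor in exponential time. Aden-Ali (2026) obtained the factor 9 in linear time. No loss is needed if the signs are replaced by real numbers; see Bansal and Nikolov (2026, Chapter 10). In a trial the factor matters, because it multiplies the bound on the variance of the estimator. Table 1 compares the guarantees.

**Table 1.** *Guarantees of the form (1.1), for $\delta>0$*

| Design | Sequential | $\lambda$ | $B$ |
|---|---|---|---|
| Harshaw et al. (2024) | no | $1+\delta$ | $1/\delta+1$ |
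| Arbour et al. (2022) | yes | $O(\log n)(1+\delta)$ | $O(\log n)(1/\delta+1)$ |
| Aden-Ali (2026), applied to the augmented covariates of Harshaw et al. | yes | $9(1+\delta)$ | $9(1/\delta+1)$ |
| This paper | yes | $1+\delta$ | $1/\delta+C$ |

The literature on covariate-adaptive randomization meets the same problem under the name *variance inflation*. The procedure of Pocock and Simon (1975) can make an unobserved covariate less balanced than complete randomization does, and under unequal allocation such procedures can also shift its mean. Zhang (2026) removes both effects asymptotically for independent and identically distributed patients, while allowing the imbalance to grow as a power of $n$. Tao and Zhang (2026) remove them for marginal balance over discrete factors, with imbalances bounded in probability. Our bounds hold in finite samples and assume no model for the covariates.

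Section 2 defines the design and states the main results. Section 3 deals with computation. Section 4 treats balance, selection bias, accidental bias and randomization tests, and Section 5 concludes. The longer proofs are in Appendices A–C.

## 2. The Gaussian biased coin design and its covariance

We use the following conventions.

1. The covariates are a fixed sequence in the unit ball. Random covariates independent of the design's random numbers are covered by conditioning. Covariates chosen in response to earlier assignments are not covered, since a unit vector $x_i$ orthogonal to $D_{i-1}$ at every step forces $\|D_n\|^2=n$.
2. The letter $C$ denotes a universal constant whose value may change from line to line.

For $0\le h\le1/4$, put $F_h(y)=\frac12(1-h^2)(1+h\operatorname{sech}^2y)$ and
$$p_{\pm1}(z)=F_h(z\pm h)\{1\mp\tanh(z\pm h)\},\qquad p_0(z)=1-p_1(z)-p_{-1}(z).\tag{2.1}$$
Lemma A.1 shows that $h^2/2\le p_0\le3h^2$, so these are probabilities. For $0<\varepsilon\le1/4$, the *Gaussian biased coin design* $GBCD(\varepsilon)$ is defined as follows.

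1. Before the trial, draw $W_0\sim N(0,(4\varepsilon)^{-1}I_d)$.
2. When patient $i$ arrives, compute $h_i=\varepsilon\|x_i\|^2$ and $z_i=2\varepsilon x_i'W_{i-1}$. Draw $Y_i\in\{-1,0,1\}$ with probabilities (2.1), taking $h=h_i$ and $z=z_i$. Set $W_i=W_{i-1}+Y_ix_i$.
3. If $Y_i\ne0$, set $T_i=Y_i$. Otherwise let $T_i$ be the sign that a *reserve walk* gives to the vector $v_i=2^{-1/2}(e_i,x_i)$, where $e_i$ is the $i$th coordinate vector.

The reserve is Aden-Ali's triplet walk, recalled in Section 3. It has its own random numbers and sees only the patients with $Y_i=0$.

Step 2 is a logistic coin applied to an imbalance with a random starting point. It modifies the rule of Barker (1965) so as to reduce the holding probability from order $h$ to order $h^2$. The ideas of preserving a Gaussian law and of passing skipped vectors to another walk are due to Liu, Sah and Sawhney (2022). The main new ingredient is the operator estimate in Lemma A.3, which controls the assignments themselves with the sharp first-order constant.

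**Theorem 2.1.** *There is a universal constant $C_0>0$ with the following property. Let $0<\varepsilon\le1/4$ and*
$$\lambda=1+\varepsilon+C_0\varepsilon^2,\qquad B=1/\varepsilon+18.\tag{2.2}$$
*Under the $GBCD(\varepsilon)$, for all $n$, $d$, $X$, $a\in\mathbb R^n$ and $\theta\in\mathbb R^d$,*
$$E\exp(a'\mathbf T_n+\theta'D_n)\le\exp\big\{\tfrac12\lambda\|a\|^2+\tfrac12B\|\theta\|^2\big\}.\tag{2.3}$$
*Consequently $E\mathbf T_n=0$, $E\exp(a'\mathbf T_n)\le\exp\{L(a)/2\}$, and (1.1) holds.*

*Proof.* See Appendix A. ∎

**Corollary 2.1.** *Let $C_1=C_0+22$. For every $\delta>0$, some sequential design has the $(1+\delta,\,1/\delta+C_1)$ guarantee. No design, sequential or not, has the $(1+\delta,B)$ guarantee with $B<1/\delta+1$.*

*Proof.* If $\varepsilon+C_0\varepsilon^2=\delta$ has a solution in $(0,1/4]$, use it. Then $1/\varepsilon=1/\delta+C_0\varepsilon/\delta\le1/\delta+C_0$. Otherwise use $\varepsilon=1/4$, for which $\lambda\le1+\delta$ and $B=22$.

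For the lower bound, take $X$ with orthonormal rows. Since $\operatorname{Var}(T_1)=1$, (1.1) requires $1/\lambda+1/B\le1$. ∎

The next theorem covers $K$ treatments. Patient $i$ now arrives with a prescribed probability vector $\pi_i=(\pi_{i1},\ldots,\pi_{iK})$. Like the covariates, these vectors form a fixed sequence that is revealed one term at a time.

**Theorem 2.2.** *Let $\varepsilon$, $\lambda$ and $B$ be as in Theorem 2.1. There is a sequential design with assignments $Z_i\in\{1,\ldots,K\}$ such that $P(Z_i=k)=\pi_{ik}$ and, for all numbers $a_{ik}$ and all $\theta_1,\ldots,\theta_K\in\mathbb R^d$,*
$$\operatorname{Var}\Big(\sum_{i\le n}a_{iZ_i}\Big)\le\frac{\lambda}{1-3\varepsilon^2}\sum_{i\le n}\operatorname{Var}\big(a_{iZ_i}-\theta_{Z_i}'x_i\big)+B\sum_{k\le K}\|\theta_k\|^2.\tag{2.4}$$

*Proof.* See Appendix B. ∎

The allocation probabilities are exact, so there is no shift. Taking $\theta_k=0$ shows that no additive statistic has more than $1+\varepsilon+O(\varepsilon^2)$ times its variance under independent assignment, however small the $\pi_{ik}$ are. Taking $a_{ik}=\theta_k'x_i$ shows that the covariate totals of the arms have covariance at most $BI$ for all $n$.

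## 3. Computational considerations

Step 2 requires one norm, one inner product and one vector addition. The constant $C_0$ is not needed to run the design. The vector $W_0$ should be concealed, as a randomization list would be.

For completeness we recall the reserve walk and its analysis, both due to Aden-Ali (2026). Let $U,U'$ be independent standard normal vectors. Start from
$$V_j=U\cos(2\pi j/3)+U'\sin(2\pi j/3),\qquad j=1,2,3,$$
which are standard normal and sum to zero. On receiving $v$ with $\|v\|\le1$, compute
$$s_j^\pm=\tfrac13\min\{1,\exp(\mp v'V_j-\|v\|^2/2)\}.$$
Draw $\eta_j\in\{-1,0,1\}$ with $P(\eta_j=\pm1)=s_j^\pm$, coupled so that $\eta_1+\eta_2+\eta_3=\pm1$. Replace $V_j$ by $V_j+\eta_jv$, and output the sign $\eta_1+\eta_2+\eta_3$.

**Proposition 3.1 (Aden-Ali).** *The coupling exists. For any fixed list of inputs in the unit ball, the signed sum $S$ of the inputs satisfies $E\exp(u'S)\le\exp(9\|u\|^2/2)$ for every $u$.*

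*Proof.* We have $s_j^\pm\le1/3$. Also $s_j^++s_j^-\ge1/3$, because either one term is $1/3$ or the sum is at least $\frac23e^{-1/2}$. Put $\sigma=\{\sum_j(s_j^++s_j^-)-1\}/2$. Then $0\le\sigma\le s_j^++s_j^-$ and $\sum_js_j^\pm\ge2\sigma$, so $\sum_j\min(\sigma,s_j^\pm)\ge\sigma$. Hence there are numbers $\nu_j$ with
$$\max(0,\sigma-s_j^-)\le\nu_j\le\min(\sigma,s_j^+),\qquad\sigma\le\nu_1+\nu_2+\nu_3\le2\sigma.$$

With probability $\sigma$, move all three walks, not all in the same direction, with walk $j$ moving up with conditional probability $\nu_j/\sigma$. This is possible because a point of $[0,1]^3$ with coordinate sum in $[1,2]$ is a mixture of nonconstant zero–one vectors. With probabilities $s_j^+-\nu_j$ and $s_j^--\sigma+\nu_j$, move only walk $j$, up and down respectively. These probabilities sum to 1 and give the required marginals.

Each $V_j$ follows a Metropolis rule for the standard normal law and so remains standard normal. Since $S=V_1+V_2+V_3$, Hölder's inequality gives the bound. ∎

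In our use of the walk, the coordinate belonging to $e_i$ is needed only for patient $i$ and can be drawn at that time. Thus the $GBCD(\varepsilon)$ takes $O(d)$ operations per patient and $O(d)$ memory, counting a real operation or a scalar random draw as one step. The reserve is called with probability at most $3\varepsilon^2$. The design of Theorem 2.2 takes $O(Kd\log(Ki/\varepsilon))$ operations for patient $i$, apart from initialization.

## 4. Applications to clinical trials

In this section $\lambda$ and $B$ are given by (2.2).

### 4.1. Balancing properties

Setting $a=0$ in (2.3) gives
$$P(|\theta'D_n|\ge s)\le2\exp\{-s^2/(2B\|\theta\|^2)\}$$
at every stage of the trial. For example, with $M$ discrete factors let $x_i$ be the vector of level indicators divided by $\sqrt M$. Then each marginal imbalance has variance at most $MB$, whatever the number of levels and the order of arrival.

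The order $1/\delta$ is necessary even without covariates, and even if only the two separate bounds implied by (1.1) are required.

**Proposition 4.1.** *Let $x_i\equiv1$ and $n=\lceil1/(2\delta)\rceil$. Every design with $\lambda_{\max}(\Sigma_n)\le1+\delta$ has $\operatorname{Var}(D_n)\ge1/(4\delta)$.*

*Proof.* Compute the trace of $\Sigma_n$ in an orthonormal basis containing the normalized constant vector. This gives $n\le\operatorname{Var}(D_n)/n+(n-1)(1+\delta)$. Hence $\operatorname{Var}(D_n)\ge n(1+\delta-n\delta)\ge1/(4\delta)$. ∎

Efron's coin does not attain this order. By Theorem 4.1 of Markaryan and Rosenberger (2010), accidental bias at most $1+\delta$ forces $2p\le1+\delta$. For $\delta<1$, their Proposition 4.2 then gives a limiting variance of at least $(1-\delta^4)/(2\delta^2)$ along even $n$. The loss comes from the start of the trial and is not visible in Efron's steady-state analysis.

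### 4.2. Selection bias

**Proposition 4.2.** *Suppose an investigator knows $x_i$ and the entire state of the $GBCD(\varepsilon)$ after patient $i-1$. The probability of guessing $T_i$ correctly is at most*
$$\tfrac12+(1+5\varepsilon)\sqrt{\varepsilon/(2\pi)}+\tfrac32\varepsilon^2.$$

*Proof.* Let $b=p_1-p_{-1}$. The conditional probability of a correct guess is at most $\max(p_1,p_{-1})+p_0=(1+|b|+p_0)/2$. Differentiating (2.1) gives $|p_1'|\le(1+5h)/2$. Since $p_{-1}(z)=p_1(-z)$, it follows that $|b(z)|\le(1+5h)|z|$. By Lemma A.1, $z_i\sim N(0,h_i)$ and $p_0\le3\varepsilon^2$. ∎

The excess over $1/2$ is thus $O(B^{-1/2})$. Efron's coin has excess selection bias of the same order in terms of its own imbalance variance.

### 4.3. Accidental bias

Theorem 2.1 gives $\lambda_{\max}(\Sigma_n)\le1+\varepsilon+C_0\varepsilon^2$ for every $n$. To see the effect on estimation, let $m_i$ be the average of the two potential outcomes of patient $i$, and let $\Delta$ be the average treatment effect among the $n$ patients. The Horvitz–Thompson estimator satisfies $\hat\Delta-\Delta=2m'\mathbf T_n/n$. It is therefore unbiased, and
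$$\operatorname{Var}(\hat\Delta)\le\frac{4L(m)}{n^2},\qquad P(|\hat\Delta-\Delta|\ge s)\le2\exp\Big\{-\frac{n^2s^2}{8L(m)}\Big\}.$$

Let $\theta^*$ be a least squares coefficient of $m$ on $X$. If $\|m\|^2=O(n)$, $\varepsilon\to0$ and $\|\theta^*\|^2=o(n\varepsilon)$, then
$$n\operatorname{Var}(\hat\Delta)\le4\|m-X\theta^*\|^2/n+o(1).$$
The leading term is what complete randomization would give if the linear part of the outcomes were known and subtracted. This is the large-sample bound of Harshaw et al. (2024), now obtained one patient at a time.

### 4.4. Randomization tests

Under the null hypothesis of no treatment effect, a linear rank statistic has the form $a'\mathbf T_n$ with fixed scores $a$. For Efron's coin with fixed $p$, such statistics need not be asymptotically normal [Smythe and Wei (1983)]. For the $GBCD(\varepsilon)$ with $\varepsilon\to0$ we obtain a normal limit whose variance can be computed in $O(nd)$ operations.

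Set $\theta_n=0$ and, for $i=n,\ldots,1$,
$$u_i=a_i+\theta_i'x_i,\qquad\theta_{i-1}=\theta_i-2\varepsilon u_ix_i.\tag{4.1}$$
Let $v=\sum_iu_i^2+\|\theta_0\|^2/(4\varepsilon)$.

**Theorem 4.1.** *Let $d$, $X$, $a\neq0$ and $\varepsilon$ depend on $n$. Suppose that $\varepsilon\le n^{-c}$ for some fixed $c>0$, and that*
$$\max_iu_i^2/v\to0,\qquad\varepsilon L(a)/v\to0.$$
*Then $a'\mathbf T_n/\sqrt v\to N(0,1)$ in distribution, and $\operatorname{Var}(a'\mathbf T_n)/v\to1$.*

*Proof.* See Appendix C. ∎

The last two conditions involve only the scores and covariates, and the dimension is unrestricted.

## 5. Conclusions

At a given accidental bias, not knowing the future covariates costs at most a universal additive constant in the imbalance term of (1.1). The design that achieves this is a biased coin with a random starting point and a rarely used reserve. It also has small selection bias and admits normal approximations for its randomization tests.

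Three questions remain. We have not shown that the exact value $B=1/\delta+1$ can be attained sequentially, nor that it cannot. We have not computed $C_0$, and its size will matter when $\varepsilon$ is not small. Finally, we do not claim that the coefficient $B$ in Theorem 2.2 is sharp for unequal allocation.

## Appendix A: Proof of Theorem 2.1

Write $t=t(y)=\tanh y$ and $w=w(y)=1-t^2$. Let $\mu$ denote the law $N(0,(4\varepsilon)^{-1}I_d)$ and also its density. In the three lemmas, $x$ is fixed with $0<\|x\|\le1$. We put $h=\varepsilon\|x\|^2$ and $z=2\varepsilon x'W$, so that $z\sim N(0,h)$ under $\mu$. Note that $p_{-s}(z)=p_s(-z)$ for $s=-1,0,1$.

**Lemma A.1.** *We have $h^2/2\le p_0\le3h^2$. Moreover, for $s=-1,0,1$,*
$$\mu(W)p_s(z)=\mu(W+sx)p_{-s}(z+2sh).\tag{A.1}$$
*Hence step 2 of the design is reversible with respect to $\mu$, and every $W_i$ has law $\mu$.*

*Proof.* Since $t'=w$, (2.1) gives
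$$\frac{p_1+p_{-1}}{1-h^2}=1+\frac12\Big[h\{w(z+h)+w(z-h)\}-\int_{z-h}^{z+h}w\Big]-\frac h2\int_{z-h}^{z+h}(tw)'.$$
Here $(tw)'=(1-t^2)(1-3t^2)\in[-1/3,1]$ and $w''=-2(tw)'$. By the error bound for the trapezoidal rule, the middle term has absolute value at most $2h^3/3\le h^2/6$. The last term lies in $[-h^2,h^2/3]$. The right side therefore lies in $[1-7h^2/6,\,1+h^2/2]$, which gives the bounds on $p_0$.

For (A.1) with $s=1$, both $\mu(W+x)/\mu(W)$ and $p_1(z)/p_{-1}(z+2h)$ equal $e^{-2(z+h)}$. The case $s=-1$ is the same identity, and $s=0$ is trivial. ∎

For real $a$, put $H(a)=\min(e^{9a^2},e^{|a|})$, $\phi_{\pm1}=e^{\pm a}$ and $\phi_0=H(a)$. Define an operator on $L^2(\mu)$ by
$$(\mathcal P_af)(W)=\sum_{s=-1}^1p_s(z)\,\phi_s\,f(W+sx).$$
Bounding exponential moments by the norms of tilted transition operators is a standard method for Markov chains; see Lezaud (1998). We estimate the norm with the following form of Schur's test.

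**Lemma A.2.** *Let $\alpha_{-1},\alpha_0,\alpha_1$ be positive functions with $\alpha_s(y)\alpha_s(-y)=1$. Then $\|\mathcal P_a\|\le\sup_zR(z)$, where*
$$R(z)=\sum_sp_s(z)\,\phi_s\,\alpha_s(z+sh).$$

*Proof.* We have
$$|f(W)g(W+sx)|\le\tfrac12\alpha_s(z+sh)f(W)^2+\tfrac12\alpha_s(-z-sh)g(W+sx)^2.$$
Multiply by $\mu(W)p_s(z)\phi_s$, integrate and sum over $s$. In the second term substitute $\tilde W=W+sx$ and $\tilde z=z+2sh$. Then $-z-sh=-\tilde z+sh$, and (A.1) turns $\mu(W)p_s(z)$ into $\mu(\tilde W)p_s(-\tilde z)$. Thus
$$|\langle f,\mathcal P_ag\rangle|\le\tfrac12\int\{R(z)f^2+R(-z)g^2\}\,d\mu .$$
Taking $\|f\|=\|g\|=1$ proves the lemma. ∎

**Lemma A.3.** *There is a universal $C_0$ such that, for all real $a$,*
$$\|\mathcal P_a\|\le\exp\{(1+h+C_0h^2)a^2/2\}.$$

*Proof.* *Case $|a|\ge1$.* Take $\alpha_s(y)=e^{sy}$. Since $(1\mp t)e^{\pm y}=\operatorname{sech}y\le1$,
$$R\le(1+h)\cosh a+3h^2e^{|a|}\le(1+h+6h^2)\cosh a.$$
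Let $c_1=1/2-\log\cosh1>0$. Then $\log\cosh a\le a^2/2-c_1$ and $h\le c_1+h^2/(4c_1)$. Hence $\log R\le a^2/2+Ch^2\le(1+2Ch^2)a^2/2$.

*Case $|a|\le1$.* Put $\tau=\tanh a$ and
$$S(y)=\sqrt{1-\tau^2w},\qquad A(y)=\tau w-tS.$$
Direct multiplication gives
$$\{1\pm A(y)\}\{1\pm A(-y)\}=(1\pm\tau w)^2-t^2S^2=(1\pm\tau)^2w.$$
The two factors on the left have sum $2(1\pm\tau w)>0$, so both are positive. We may therefore take
$$\alpha_{\pm1}(y)=\frac{1\pm A(y)}{(1\pm\tau)(1\mp t)}\,e^{2hatw}.$$
Since $e^{\pm a}=(1\pm\tau)\cosh a$, the terms $s=\pm1$ contribute to $R$ the amount
$$M(a,h,z)=\cosh a\sum_{s=\pm1}\Big[F_h(y)\{1+sA(y)\}e^{2hatw}\Big]_{y=z+sh}.$$

By the addition formula for $\tanh$, and because $S\ge\operatorname{sech}a$, this is a smooth function of $(a,h,\tanh z)$ on the compact set $[-1,1]\times[0,1/4]\times[-1,1]$. Its partial derivatives in $a$ and $h$, of any fixed order, are thus bounded by universal constants. From the definition,
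$$M(0,h,z)=1-p_0(z),\qquad M(a,0,z)=\cosh a,\qquad M(a,h,-z)=M(-a,h,z).\tag{A.2}$$
Next, $A'=-2\tau tw-wS-\tau^2t^2w/S$. With all functions evaluated at $y=z$, we obtain
$$\begin{aligned}\partial_hM(a,0,z)&=(w+A'+2atw)\cosh a\\&=\{w(1-S)-\tau^2t^2w/S+2(a-\tau)tw\}\cosh a.\end{aligned}\tag{A.3}$$
This expression is $O(a^2)$. Using $1-S\le1-\operatorname{sech}a$ and $|a-\tau|\le|a|^3/3$, we also get
$$\partial_hM(a,0,z)\le a^2/2+C|a|^3.\tag{A.4}$$

Let $\ell(h,z)=\partial_aM(0,h,z)$. By (A.2), $\ell$ is odd in $z$ and vanishes at $h=0$. By (A.3), $\partial_h\ell$ also vanishes at $h=0$. Hence $|\ell|\le Ch^2$. Taylor's formula in $a$ gives
$$M=1-p_0+a\ell+a^2Q,\qquad Q=\int_0^1(1-r)\,\partial_a^2M(ra,h,z)\,dr.$$
At $h=0$ we have $a^2Q=\cosh a-1$. We also have $a^2\partial_hQ=\partial_hM$ there, because $\partial_hp_0$ and $\partial_h\ell$ vanish. Since $|\partial_h^2Q|\le C$, expanding $Q$ in $h$ and using (A.4) yields
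$$M\le\cosh a-p_0+a\ell+ha^2/2+Ch|a|^3+Ch^2a^2.\tag{A.5}$$

We use the holding term to cancel $a\ell$. The function $J=-\ell/p_0$ is odd in $z$, and $|J|\le C$ because $p_0\ge h^2/2$. Take $\alpha_0=e^{aJ}$. Then
$$p_0H(a)\alpha_0\le p_0e^{9a^2+aJ}\le p_0(1+aJ+Ca^2)\le p_0-a\ell+Ch^2a^2.$$
Add this to (A.5), and use $Ch|a|^3\le a^4/12+3C^2h^2a^2$ and $\cosh a+a^4/12\le e^{a^2/2}$. For a suitable $C_0$ we obtain
$$R\le e^{a^2/2}+(h+C_0h^2)a^2/2\le\exp\{(1+h+C_0h^2)a^2/2\}.$$
Lemma A.2 completes both cases. ∎

*Proof of Theorem 2.1.* Let $\mathcal G$ be the $\sigma$-field generated by $W_0,Y_1,\ldots,Y_n$, and let $\mathcal R=\{i\le n:Y_i=0\}$. The main chain does not use the reserve's output. Given $\mathcal G$, the reserve therefore receives a fixed list of vectors. Proposition 3.1 with $u=\sqrt2\,((a_i1_{\{i\in\mathcal R\}})_i,\theta)$ gives
$$E\Big[\exp\sum_{i\in\mathcal R}(a_i+\theta'x_i)T_i\,\Big|\,\mathcal G\Big]\le\exp\Big(9\sum_{i\in\mathcal R}a_i^2+9\|\theta\|^2\Big).\tag{A.6}$$
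For the indices with $|a_i|<9a_i^2$, we may instead use $a_iT_i\le|a_i|$ and apply (A.6) with those $a_i$ set to zero. The left side of (A.6) is thus at most $e^{9\|\theta\|^2}\prod_{i\in\mathcal R}H(a_i)$.

Now $\sum_iY_ix_i=W_n-W_0$. Let $f_\theta(W)=e^{\theta'W}$, and let $\mathcal P^{(i)}$ be the operator formed from $x_i$ and $a_i$. The Markov property gives
$$E\exp(a'\mathbf T_n+\theta'D_n)\le e^{9\|\theta\|^2}\big\langle f_{-\theta},\mathcal P^{(1)}\cdots\mathcal P^{(n)}f_\theta\big\rangle.$$
We have $\|f_\theta\|\,\|f_{-\theta}\|=\exp\{\|\theta\|^2/(2\varepsilon)\}$. Also $\|\mathcal P^{(i)}\|\le\exp(\lambda a_i^2/2)$, by Lemma A.3 if $x_i\ne0$, and because $\mathcal P^{(i)}=(\cosh a_i)I$ if $x_i=0$. This proves (2.3).

Replacing $a$ by $a-X\theta$ and minimizing over $\theta$ gives $E\exp(a'\mathbf T_n)\le\exp\{L(a)/2\}$. Scaling $a$ toward zero gives $E\mathbf T_n=0$ and (1.1). ∎

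The same scaling in (A.6) shows that the reserve's signs have mean zero given $\mathcal G$, and that
$$E\Big[\Big\{\sum_{i\in\mathcal R}(a_i+\theta'x_i)T_i\Big\}^2\,\Big|\,\mathcal G\Big]\le18\sum_{i\in\mathcal R}a_i^2+18\|\theta\|^2.\tag{A.7}$$

## Appendix B: Proof of Theorem 2.2

We round the probability vectors one binary digit at a time, as in Lovász, Spencer and Vesztergombi (1986). The following lemma is used to compare the variance of each step with the corresponding sum of squares.

**Lemma B.1.** *Suppose that a block of consecutive inputs to the $GBCD(\varepsilon)$ is mutually orthogonal. For any coefficients $c_j$ indexed by the block,*
$$\operatorname{Var}\Big(\sum_jc_jT_j\Big)\ge(1-3\varepsilon^2)\sum_jc_j^2.$$

*Proof.* At the start of the block $W$ has law $\mu$, so its components along the inputs are independent. A step along one input leaves the other components unchanged. Hence the $Y_j$ in the block are independent, with mean zero and variance at least $1-3\varepsilon^2$. The differences $T_j-Y_j$ have mean zero given $\mathcal G$, so they can only add variance. ∎

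*Proof of Theorem 2.2.* *The design.* Let $m_i$ be the least integer with $K4^{-m_i}\le\varepsilon/(2i^2)$. Replace each cumulative sum $c$ of $\pi_i$ by $2^{-m_i}\lfloor2^{m_i}c+U_i\rfloor$, where the $U_i$ are independent and uniform on $[0,1)$. This gives independent probability vectors $\tilde\pi_i$, with entries in $2^{-m_i}\mathbb Z$, such that
$$E\tilde\pi_i=\pi_i,\qquad\sum_iE\|\tilde\pi_i-\pi_i\|^2\le\varepsilon.$$

For each level $r\ge1$ keep an independent copy of the $GBCD(\varepsilon)$ in dimension $Kd$, started when first needed. For patient $i$, begin with $\tilde\pi_i$ and process the levels $r=m_i,\ldots,1$ in turn.

At level $r$, the current entries are multiples of $2^{-r}$ and sum to 1. An even number of them are therefore odd multiples, and we pair these by a fixed rule. For each pair $(k,l)$, give copy $r$ the input $2^{-1/2}(e_k-e_l)\otimes x_i$ and obtain a sign $T$. Add $2^{-r}T$ to entry $k$ and subtract it from entry $l$. The result is a probability vector whose entries are multiples of $2^{1-r}$. After level 1 it is a coordinate vector, which defines $Z_i$.

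*The mean.* Fix $n$. The inputs to copy $r$ are determined by the $U_i$ and the copies at levels above $r$. Conditionally on these, Theorem 2.1 applies to copy $r$. The array of probability vectors is therefore a martingale as $r$ decreases, and $P(Z_i=k)=\pi_{ik}$.

*The variance.* Write $a_i=(a_{ik})_k$, $b_{ik}=a_{ik}-\theta_k'x_i$, $b_i=(b_{ik})_k$ and $\Theta=(\theta_1,\ldots,\theta_K)$. Let $q_{ir}$ be the expectation of $4^{-r}\sum(b_{ik}-b_{il})^2$, where the sum runs over the pairs of patient $i$ at level $r$.

The level-$r$ increment of $\sum_ia_{iZ_i}$ is $2^{-r}\sum T(a_{ik}-a_{il})$, summed over all patients and their pairs. Apply (1.1) conditionally, with coefficient vector $\sqrt2\,\Theta$. The second moment of the increment is at most
$$\lambda\sum_iq_{ir}+2B4^{-r}\|\Theta\|^2.$$
For the initial rounding, $\|a_i-b_i\|\le\|\Theta\|$ gives
$$\sum_i\operatorname{Var}(a_i'\tilde\pi_i)\le(1+\varepsilon)\sum_i\operatorname{Var}(b_i'\tilde\pi_i)+(1+1/\varepsilon)\,\varepsilon\|\Theta\|^2.$$
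Martingale increments are orthogonal, and $2B/3+1+\varepsilon\le B$. Hence
$$\operatorname{Var}\Big(\sum_ia_{iZ_i}\Big)\le\lambda\sum_i\Big\{\operatorname{Var}(b_i'\tilde\pi_i)+\sum_rq_{ir}\Big\}+B\|\Theta\|^2.$$

The inputs of one patient at one level are consecutive and mutually orthogonal. Lemma B.1 and the martingale decomposition for patient $i$ alone give
$$\operatorname{Var}(b_{iZ_i})\ge\operatorname{Var}(b_i'\tilde\pi_i)+(1-3\varepsilon^2)\sum_rq_{ir}.$$
The last two displays imply (2.4). ∎

## Appendix C: Proof of Theorem 4.1

Let $P_i$ be the transition operator from $W_{i-1}$ to $W_i$, and let $b=p_1-p_{-1}$. The first lemma is a time-inhomogeneous variance bound in the spirit of Kipnis and Varadhan (1986).

**Lemma C.1.** *Let $A_i$ be a square integrable antisymmetric function of $(W_{i-1},W_i)$, and put $g_i(W)=E(A_i\mid W_{i-1}=W)$. For any numbers $u_i$,*
$$E\Big(\sum_iu_iA_i\Big)^2\le\sum_iu_i^2\big(EA_i^2+2\|g_i\|^2/h_i^2\big),$$
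*where indices with $x_i=0$, for which $A_i=0$, are omitted.*

*Proof.* Put $f_n=0$ and $f_{i-1}=u_ig_i+P_if_i$. By reversibility, $E(A_i\mid W_i)=-g_i(W_i)$. The left side therefore equals
$$\sum_iu_i^2EA_i^2-2\sum_iu_i\langle g_i,f_i\rangle.$$
The operator $P_i$ is a self-adjoint contraction. By Lemma A.1,
$$\langle f,(I+P_i)f\rangle=\tfrac12E\{f(W_{i-1})+f(W_i)\}^2\ge h_i^2\|f\|^2.$$
With $\tilde g_i=(I+P_i)^{-1}g_i$, expansion gives
$$-2u_i\langle g_i,f_i\rangle+\|f_{i-1}\|^2-\|f_i\|^2=2u_i^2\langle g_i,\tilde g_i\rangle-\big\langle f_i+u_i\tilde g_i,(I-P_i^2)(f_i+u_i\tilde g_i)\big\rangle.$$
The right side is at most $2u_i^2\|g_i\|^2/h_i^2$. Summing over $i$ proves the lemma. ∎

**Lemma C.2.** *Let $N\ge1$ be an integer, $0<h\le1/4$ and $z\sim N(0,h)$. There is a function $G$ such that $g(z)=p_1(z)G(z+h)-p_{-1}(z)G(z-h)$ satisfies*
$$\|G(z\pm h)\|_2\le C_Nh,\qquad\|g(z)-b(z)-z\|_2\le C_Nh^{N+1/2},\qquad\|g(z)\|_2\le C_Nh^{3/2},$$
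*where $C_N$ depends only on $N$.*

*Proof.* Let $\gamma(y)=e^{-y^2/(2h)}$ and $c(y)=e^{-h/2}\gamma(y)F_h(y)/\cosh y$. Then $\gamma(z)p_{\pm1}(z)=c(z\pm h)$. Write $r/\sinh r=\sum_{j\ge0}\kappa_jr^{2j}$, and set
$$\Phi=-\tfrac12\sum_{j<N}\kappa_jh^{2j}\gamma^{(2j)},\qquad G=1+\Phi/c.$$
With this choice,
$$g(z)=b(z)+\{\Phi(z+h)-\Phi(z-h)\}/\gamma(z).$$

Expand each $\gamma^{(2j)}(z\pm h)$ through the derivative $\gamma^{(2N)}(z)$. By the definition of the $\kappa_j$, the resulting terms of $\Phi(z+h)-\Phi(z-h)$ sum to $-h\gamma'(z)=z\gamma(z)$. The remainder is at most
$$C_Nh^{2N+1}\sup_{|s|\le h}|\gamma^{(2N+1)}(z+s)|\le C_Nh^{N+1/2}(1+|z|/\sqrt h)^{2N+1}e^{|z|}\gamma(z).$$
This proves the second bound.

In terms of the Hermite polynomials $\mathrm{He}_j$,
$$-\frac{\Phi(y)}{c(y)}=\frac{e^{h/2}}{2F_h(y)}\,\cosh y\,\Big\{1+\sum_{1\le j<N}\kappa_jh^j\,\mathrm{He}_{2j}(y/\sqrt h)\Big\}.$$
The first factor is $1+O(h)$, and $\cosh y-1\le y^2e^{|y|}$. Hence $|G(y)|\le C_Nh(1+|y|/\sqrt h)^{2N}e^{|y|}$, which proves the first bound.

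Finally, $b(z)+\tanh z$ vanishes at $z=0$, and its derivative is $O(h)$ uniformly in $z$. Thus $|b(z)+z|\le Ch|z|+|z|^3/3$, and the third bound follows from the second. ∎

*Proof of Theorem 4.1.* By (4.1), $(\theta_i-\theta_{i-1})'W_{i-1}=u_iz_i$. Summation by parts gives
$$\sum_ia_iY_i=\sum_iu_iY_i-\sum_i\theta_i'(W_i-W_{i-1})=\theta_0'W_0+\sum_iu_i(Y_i+z_i).$$
Write $b_i=E(Y_i\mid W_{i-1})$. Then $a'\mathbf T_n=M_n+R_1+R_2$, where
$$M_n=\theta_0'W_0+\sum_iu_i(Y_i-b_i),\qquad R_1=\sum_iu_i(b_i+z_i),\qquad R_2=\sum_{i\in\mathcal R}a_iT_i.$$

*The term $R_1$.* Indices with $x_i=0$ contribute nothing. For the others, take $G_i$ and $g_i$ from Lemma C.2 with $h=h_i$, and set $A_i=Y_iG_i(z_i+Y_ih_i)$. This is antisymmetric in $(W_{i-1},W_i)$, because $z_i+Y_ih_i=\varepsilon x_i'(W_{i-1}+W_i)$. Its conditional mean given $W_{i-1}$ is $g_i=g_i(z_i)$. We have
$$R_1=\sum_iu_iA_i-\sum_iu_i(A_i-g_i)-\sum_iu_i(g_i-b_i-z_i).$$
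Bound the first sum by Lemma C.1, the second by orthogonality of martingale differences, and the third by the triangle inequality. With Lemma C.2, this gives
$$\|R_1\|_2\le C_N\big(\varepsilon^{1/2}+n^{1/2}\varepsilon^{N+1/2}\big)\|u\|.$$
Choose $N>1/(2c)$. Then $\|R_1\|_2=o(\sqrt v)$.

*The term $R_2$.* Since $P(i\in\mathcal R)\le3\varepsilon^2$, (A.7) gives, for every $\theta$,
$$ER_2^2\le54\varepsilon^2\|a-X\theta\|^2+18\|\theta\|^2.$$
Hence $ER_2^2\le18\varepsilon L(a)=o(v)$.

*The term $M_n$.* On an enlarged probability space, write the normal variable $\theta_0'W_0$ as a sum of $n$ independent and identically distributed normal variables, revealed before $W_0$ and the $Y_i$. Then $M_n$ is a sum of martingale differences. The conditional Lindeberg condition holds for $M_n/\sqrt v$, since $|Y_i-b_i|\le2$ and $\max_iu_i^2/v\to0$. The conditional variances sum to
$$v-\sum_iu_i^2\{p_0(z_i)+b_i^2\},$$
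where $p_0$ is formed with $h=h_i$. The subtracted term is nonnegative and has expectation at most $C\varepsilon v$.

The martingale Lindeberg–Feller theorem gives $M_n/\sqrt v\to N(0,1)$, and the same calculation gives $EM_n^2/v\to1$. Both remainders are $o(\sqrt v)$ in $L^2$, so the theorem follows. ∎

## References

Aden-Ali, I. (2026). Optimal online discrepancy minimization in linear time. arXiv:2607.04388.

Alweiss, R., Liu, Y. P. and Sawhney, M. (2021). Discrepancy minimization via a self-balancing walk. In *Proc. 53rd ACM Symposium on Theory of Computing*.

Arbour, D., Dimmery, D., Mai, T. and Rao, A. (2022). Online balanced experimental design. *Proc. Mach. Learn. Res.* **162** 844–864.

Bansal, N., Dadush, D., Garg, S. and Lovett, S. (2019). The Gram–Schmidt walk: A cure for the Banaszczyk blues. *Theory Comput.* **15**.

Bansal, N. and Nikolov, A. (2026). Discrepancy theory: An algorithmic and geometric perspective. arXiv:2608.00140.

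Barker, A. A. (1965). Monte Carlo calculations of the radial distribution functions for a proton–electron plasma. *Aust. J. Phys.* **18** 119–133.

Efron, B. (1971). Forcing a sequential experiment to be balanced. *Biometrika* **58** 403–417.

Harshaw, C., Sävje, F., Spielman, D. A. and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram–Schmidt Walk design. *J. Amer. Statist. Assoc.* **119** 2934–2946.

Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* **104** 1–19.

Kulkarni, J., Reis, V. and Rothvoss, T. (2024). Optimal online discrepancy minimization. In *Proc. 56th ACM Symposium on Theory of Computing*.

Lezaud, P. (1998). Chernoff-type bound for finite Markov chains. *Ann. Appl. Probab.* **8** 849–867.

Liu, Y. P., Sah, A. and Sawhney, M. (2022). A Gaussian fixed point random walk. In *Proc. 13th Innovations in Theoretical Computer Science Conference*. arXiv:2104.07009.

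Lovász, L., Spencer, J. and Vesztergombi, K. (1986). Discrepancy of set-systems and matrices. *European J. Combin.* **7** 151–160.

Markaryan, T. and Rosenberger, W. F. (2010). Exact properties of Efron's biased coin randomization procedure. *Ann. Statist.* **38** 1546–1567.

Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. *Biometrics* **31** 103–115.

Smythe, R. T. and Wei, L. J. (1983). Significance tests with restricted randomization design. *Biometrika* **70** 496–500.

Steele, J. M. (1980). Efron's conjecture on vulnerability to bias in a method for balancing sequential trials. *Biometrika* **67** 503–504.

Tao, Y. and Zhang, L.-X. (2026). An improved minimization method: Eliminating shift and variance inflation while maintaining marginal balance. arXiv:2611.08378.

Zhang, L.-X. (2026). Covariate-adaptive randomization in clinical trials without inflated variances. arXiv:2602.10760.
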